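# The collapsed partially directed polymer: a short proof of the sharp asymptotics by signed lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legrand and Pétrélis proved that the partition function of the interacting partially directed self-avoiding walk satisfies $Z_L\sim KL^{-3/4}e^{\beta L-\alpha\sqrt L}$ for every $\beta>\beta_c$. We give a short, self-contained proof. A comparison of two renewal equations shows that $e^{-\beta L}Z_L$ is asymptotically twice the sum obtained by deleting the absolute values in the length constraint. That sum involves only the endpoint and signed area of an unconstrained random walk, so no estimate for walks staying positive is needed. The proof gives a compact formula for $K$. It also shows in a few lines that there is a unique macroscopic bead.

## 1. Introduction

### The model and the theorem

A configuration is a finite integer sequence $\ell=(\ell_1,\dots,\ell_N)$, of length $\|\ell\|=\sum_i(1+|\ell_i|)$. For $\beta>0$ put

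$$H(\ell)=\beta\sum_{i=1}^{N-1}\min(|\ell_i|,|\ell_{i+1}|)\,\mathbf 1_{\{\ell_i\ell_{i+1}<0\}},\qquad Z_L=\sum_{\|\ell\|=L}e^{H(\ell)}.$$

The polymer measure on $\{\|\ell\|=L\}$ is $P_L(\ell)=e^{H(\ell)}/Z_L$. Let $|I_{\max}(\ell)|$ be the length of the largest *bead*. This is the largest value of $\|(\ell_r,\dots,\ell_s)\|$ over blocks with $\ell_i\ell_{i+1}<0$ for $r\le i<s$.

Set
$$c_\beta=\sum_{k\in\mathbb Z}e^{-\beta|k|/2},\qquad \Gamma=c_\beta e^{-\beta}.$$
Then $\Gamma$ is strictly decreasing in $\beta$, and $\beta_c$ is defined by $\Gamma=1$. Throughout we fix $\beta>\beta_c$, so that $\Gamma<1$. Constants may depend on $\beta$.

**Theorem.** *Let $\beta>\beta_c$ and $\zeta=\operatorname{arccosh}(e^{-\beta/2}\cosh\beta)$. Define*

$$\alpha=\left(8\int_0^\zeta\frac{h\sinh h}{\cosh(\beta/2)-\cosh h}\,dh\right)^{1/2},\qquad K=e^{2\zeta}\,\frac{\sinh(\beta/2)}{\sinh\zeta}\sqrt{\frac{\alpha}{2\pi}}.$$

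*Then:*

*(a) $Z_L\sim K\,L^{-3/4}\,e^{\beta L-\alpha\sqrt L}$ as $L\to\infty$;*

*(b) $\displaystyle\lim_{k\to\infty}\liminf_{L\to\infty}P_L\big(|I_{\max}|\ge L-k\big)=1$.*

These are Theorems 2.1 and 2.2 of Legrand and Pétrélis [LP]. The constants are written differently there, and Section 5 checks that they agree with ours.

### Previous work

The form of (a) was conjectured by Owczarek, Prellberg and Brak [OPB]; see also Guttmann [G]. Nguyen and Pétrélis [NP] introduced the random walk representation of the model. Carmona, Nguyen and Pétrélis [CNP] showed that at most $O((\log L)^4)$ monomers typically lie outside the largest bead. The exponential factors in (a) were identified in [CNP, CP].

The theorem was proved in [LP]. Angot, Pétrélis and Poisat [APP] extended the result and its method to a polymer attracted by a wall. I know of no proof by another route.

The core of [LP] is a sharp estimate, locally uniform in $q$, for the probability that an $n$-step walk stays positive, ends at $0$ and encloses area $qn^2$. It occupies Section 5 and both appendices of that paper. The path is cut into three pieces, which are tilted separately and matched. The rest of the proof computes bead generating functions by a martingale argument. It also imports a local limit theorem, an a priori bound on the horizontal extension, and results on subexponential convolutions.

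### What is new

The new idea is to replace the length $\sum(1+|x_i|)$, where $x_i=(-1)^i\ell_i$, by the *signed length* $\sum(1+x_i)$. The original and signed models both satisfy renewal equations. At every length $L\ge2$, the first renewal kernel is **exactly twice** the second (Section 2). A convolution lemma transfers this factor 2 to the partition functions (Section 3). The signed model is then evaluated by an ordinary local central limit theorem (Section 4).

This removes the positive-excursion estimate, the uniformity in $q$, the martingale computations and the a priori bound on the horizontal extension. It also shows that the escape probability and the bead factor in the constant of [LP] cancel.

No result from the works cited is assumed, but several techniques are borrowed:

- The walk representation (1) is from [NP].
- The linearly varying tilt goes back to Dobrushin and Hryniv [DH]. Fixing it at a Cramér root, independently of the area, follows Perfilev and Wachtel [PW].
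- The expansion (3) is Mayer's classical device.
- The convolution arguments in Section 3 are of a kind standard for subexponential sequences [CNW, EO].

## 2. Two renewal equations

Put $x_i=(-1)^i\ell_i$ and

$$J(a,b)=\tfrac12\big(|a|+|b|-|a-b|\big)=\min(|a|,|b|)\,\mathbf 1_{\{ab>0\}}.$$

For an integer sequence $x=(x_1,\dots,x_N)$, define its weight and signed length by

$$w(x)=e^{-\beta\|x\|}\prod_{i=1}^{N-1}e^{\beta J(x_i,x_{i+1})},\qquad \langle x\rangle=\sum_{i=1}^N(1+x_i).$$

We allow the empty sequence, which has weight 1 and both lengths 0. For $L\in\mathbb Z$ let

$$u_L=\sum_{\|x\|=L}w(x),\qquad v_L=\sum_{\langle x\rangle=L}w(x).$$

Thus $u_L=e^{-\beta L}Z_L$ for $L\ge1$.

**The random walk.** Let $\xi_1,\xi_2,\dots$ be independent with $\mathbf P(\xi_j=k)=e^{-\beta|k|/2}/c_\beta$. Put $X_n=\xi_1+\dots+\xi_n$ and $A_n=X_1+\dots+X_n$. With $x_0=x_{N+1}=0$, the first expression for $J$ gives

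$$w(x)=e^{-\beta N}\prod_{i=0}^Ne^{-\frac\beta2|x_{i+1}-x_i|}=e^\beta\,\Gamma^{N+1}\,\mathbf P(X_i=x_i\text{ for }1\le i\le N+1).\tag{1}$$

Hence

$$v_L=e^\beta\sum_{n\ge1}\Gamma^n\,\mathbf P(X_n=0,\ A_n=L+1-n).\tag{2}$$

Since $\Gamma<1$, (1) also gives

$$\sum_x(1+\|x\|)\,w(x)\le e^\beta\sum_{n\ge1}\Gamma^n\big(n+n^2\,\mathbf E|\xi_1|\big)<\infty.$$

So $u$ and $v$ have finite first absolute moments, and the same finite total mass

$$S=\sum_xw(x)=\sum_Lu_L=\sum_Lv_L.$$

**Clusters.** For nonempty $x$ define

$$w^\circ(x)=e^{-\beta\|x\|}\prod_{i=1}^{N-1}\big(e^{\beta J(x_i,x_{i+1})}-1\big),$$

so that $0\le w^\circ(x)\le w(x)$. Write each factor $e^{\beta J}$ in $w(x)$ as $1+(e^{\beta J}-1)$ and expand, cutting $x$ wherever the term 1 is chosen. This gives

$$w(x)=\sum_{x=y^1\cdots y^r}w^\circ(y^1)\cdots w^\circ(y^r),\tag{3}$$

summed over all ways of cutting $x$ into consecutive nonempty blocks. Set

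$$g_L=\sum_{\|x\|=L}w^\circ(x),\qquad f_L=\sum_{\langle x\rangle=L}w^\circ(x),$$

where the sums run over nonempty $x$.

Write $*$ for convolution on $\mathbb Z$ and $\delta$ for its unit. Both lengths are additive under concatenation. Separating the first block in (3) therefore gives

$$u=\delta+g*u,\qquad v=\delta+f*v.\tag{4}$$

From $0\le w^\circ\le w$, and by summing (4), we also have

$$0\le g\le u,\qquad 0\le f\le v,\qquad \sum_Lg_L=\sum_Lf_L=1-\frac1S.\tag{5}$$

Call $x$ a *cluster* if $w^\circ(x)\neq0$. A cluster is either the single entry $(0)$, or has only positive entries, or has only negative entries.

- The cluster $(0)$ has both lengths equal to 1.
- A positive cluster has $\langle x\rangle=\|x\|$.
- A negative cluster has $\langle x\rangle\le0$.

Since $w^\circ(-x)=w^\circ(x)$, we obtain the key identity

$$\boxed{\,g_L=2f_L\quad\text{for all }L\ge2.\,}\tag{6}$$

## 3. Proof of the theorem

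Section 4 evaluates the sum (2), with the following result.

**Proposition 1.** *As $L\to+\infty$, $\;v_L\sim\frac K2\,L^{-3/4}e^{-\alpha\sqrt L}$.*

We pass from $v$ to $f$, then to $g$, then to $u$, using one lemma.

**Lemma 2.** *Fix $\gamma\in\mathbb R$ and let $\rho_L=L^\gamma e^{-\alpha\sqrt L}$ for $L\ge1$. Suppose that $a,b\in\ell^1(\mathbb Z)$ satisfy $a_L/\rho_L\to0$ and $b_L/\rho_L\to B\in\mathbb R$ as $L\to+\infty$. Then*
$$(a*b)_L/\rho_L\to B\sum_ka_k.$$

*Proof.* For fixed $k$ we have $\rho_{L-k}/\rho_L\to1$. For all $L\ge1$ and all integers $k\le L/2$,

$$\rho_{L-k}/\rho_L\le Ce^{\frac\alpha2\sqrt{k^+}},\qquad k^+=\max(k,0).$$

For $k\le0$ this holds because $\rho$ is positive and eventually decreasing. For $0<k\le L/2$ it holds because $\sqrt L-\sqrt{L-k}\le\frac12\sqrt k$.

Also $|a_j|+|b_j|\le C\rho_j$ for $j\ge1$, so $\sum_{k\in\mathbb Z}(|a_k|+|b_k|)e^{\frac\alpha2\sqrt{k^+}}<\infty$. Dominated convergence therefore applies to both sums in

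$$\frac{(a*b)_L}{\rho_L}=\sum_{k\le L/2}a_k\frac{b_{L-k}}{\rho_L}+\sum_{k<L/2}b_k\frac{a_{L-k}}{\rho_L}.$$

Their limits are $B\sum_ka_k$ and $0$. ∎

**Proof of (a).** Let $(Da)_L=La_L$. By Section 2, the sequences $Du,Dv,Df,Dg$ are summable. Apply the rule $D(a*b)=Da*b+a*Db$ to (4), written as $(\delta-f)*v=\delta$ and $(\delta-g)*u=\delta$. This gives

$$Df=(\delta-f)*(\delta-f)*Dv,\qquad Du=u*u*Dg.\tag{7}$$

*From $v$ to $g$.* Take $\gamma=1/4$. By Proposition 1 and (5), we have $(Dv)_L\sim\frac K2\rho_L$ and $0\le f_L\le v_L=o(\rho_L)$. The sequence $\delta-f$ has sum $1/S$. Applying Lemma 2 twice to the first identity in (7) gives $f_L\sim S^{-2}v_L$. By (6),

$$g_L\sim2S^{-2}v_L.\tag{8}$$

*A rough bound on $u$.* Let $r_L=e^{-\alpha\sqrt L}$ for $L\ge0$ and $r_L=0$ for $L<0$. By (8) and Lemma 2 with $\gamma=0$,
$$(g*r)_L/r_L\to1-1/S<1.$$
Choose $L_0\ge1$ such that $(g*r)_L\le r_L$ for $L\ge L_0$. Then choose $C$ such that $u_L\le Cr_L$ for $L<L_0$. Since $u_L=\sum_{k\ge1}g_ku_{L-k}$ for $L\ge1$, induction gives $u_L\le Cr_L$ for all $L$.

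*From $g$ to $u$.* Take $\gamma=1/4$ again. We now know that $u_L=o(\rho_L)$ and $(Dg)_L\sim KS^{-2}\rho_L$. Applying Lemma 2 twice to the second identity in (7) gives

$$u_L\sim S^2g_L\sim2v_L.\tag{9}$$

Together with Proposition 1, this proves (a). ∎

**Proof of (b).** Fix $k$ and let $L>2k$. We have $P_L(\ell)=w(x)/u_L$. In (3), keep only the cuttings that contain a cluster of length at least $L-k$. Such a cluster is unique within its cutting. Inside it $\ell_i\ell_{i+1}=-x_ix_{i+1}<0$, so its presence forces $|I_{\max}|\ge L-k$.

Summing over what precedes and follows this cluster, and using (9), we get

$$P_L\big(|I_{\max}|\ge L-k\big)\ \ge\sum_{\substack{i,j\ge0\\ i+j\le k}}\frac{u_i\,g_{L-i-j}\,u_j}{u_L}\ \xrightarrow[L\to\infty]{}\ \frac1{S^2}\sum_{\substack{i,j\ge0\\ i+j\le k}}u_iu_j.$$

The right side tends to 1 as $k\to\infty$. ∎

## 4. The signed model: proof of Proposition 1

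### Notation

For $|h|<\beta/2$ let $\Lambda(h)=\log\mathbf Ee^{h\xi_1}$. This function is smooth and even, with $\Lambda''>0$. Summing two geometric series gives

$$\Gamma e^{\Lambda(h)}=\frac{e^{-\beta}\sinh(\beta/2)}{\cosh(\beta/2)-\cosh h}.$$

As $\Gamma<1$, the equation $\Gamma e^{\Lambda(h)}=1$ has exactly one root in $(0,\beta/2)$. Solving for $\cosh h$ shows that this root is $\zeta$.

For $|h|<\beta$ let $G(h)=\int_{-1/2}^{1/2}\Lambda(hs)\,ds$. Define the positive constants

$$m=\Lambda'(\zeta)=\frac{e^\beta\sinh\zeta}{\sinh(\beta/2)},\qquad \mu=G'(2\zeta)=\int_{-1/2}^{1/2}s\,\Lambda'(2\zeta s)\,ds,$$

$$\sigma^2=\int_{-1/2}^{1/2}\Lambda''(2\zeta s)\,ds=\frac m\zeta,\qquad \tau^2=G''(2\zeta)=\int_{-1/2}^{1/2}s^2\Lambda''(2\zeta s)\,ds.$$

Since $\alpha^2=8\int_0^\zeta h\Lambda'(h)\,dh$, the constants of the theorem are

$$\alpha=4\zeta\sqrt\mu,\qquad K=\frac{e^{\beta+2\zeta}}m\sqrt{\frac\alpha{2\pi}}.\tag{10}$$

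Differentiating $hG(h)=\int_{-h/2}^{h/2}\Lambda$ gives

$$G(h)+hG'(h)=\Lambda(h/2).\tag{11}$$

At $h=2\zeta$, this identity and its derivative read

$$\log\Gamma+G(2\zeta)=-2\zeta\mu,\qquad \mu+\zeta\tau^2=m/4.\tag{12}$$

### The tilt

For $1\le j\le n$ let $s_j=\frac{n+1-2j}{2n}$. These are the midpoints of the $n$ equal subintervals of $[-\frac12,\frac12]$. For any $C^2$ function $\varphi$ on this interval, the midpoint rule gives

$$\sum_{j=1}^n\varphi(s_j)=n\int_{-1/2}^{1/2}\varphi+O(1/n).\tag{13}$$

Put
$$Y_n=n\sum_{j=1}^ns_j\xi_j=A_n-\tfrac{n+1}2X_n,$$
so that $Y_n=A_n$ when $X_n=0$. Define a probability measure $\mathbf Q_n$, with expectation $\mathbf E_n$, by

$$\frac{d\mathbf Q_n}{d\mathbf P}=\prod_{j=1}^ne^{2\zeta s_j\xi_j-\Lambda(2\zeta s_j)}=\exp\Big(\frac{2\zeta Y_n}n-nG(2\zeta)+O(1/n)\Big).\tag{14}$$

The error term is deterministic, and $\mathbf Q_n$ does not depend on $L$.

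Under $\mathbf Q_n$ the variables $\xi_1,\dots,\xi_n$ are independent, with means $\Lambda'(2\zeta s_j)$ and variances $\Lambda''(2\zeta s_j)$. By symmetry and (13),
$$\mathbf E_nX_n=0,\qquad \mathbf E_nY_n=\mu n^2+O(1).$$
All the tilts $2\zeta s_j$ lie in $[-\zeta,\zeta]\subset(-\beta/2,\beta/2)$. So, uniformly in $j$ and $n$, the $\xi_j$ have bounded third absolute moments and take each of the values 0 and 1 with probability at least some $\varepsilon>0$.

**Lemma 3.** *As $n\to\infty$, uniformly in $a\in\mathbb Z$,*

$$n^2\,\mathbf Q_n(X_n=0,\ A_n=a)=\frac1{2\pi\sigma\tau}\exp\Big(-\frac{(a-\mu n^2)^2}{2\tau^2n^3}\Big)+o(1).$$

*Proof.* Let $\Phi_n(\theta,\eta)=\mathbf E_ne^{i\theta X_n+i\eta(Y_n-\mu n^2)}$. Then

$$\mathbf Q_n(X_n=0,\ A_n=a)=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\Phi_n(\theta,\eta)\,e^{-i\eta(a-\mu n^2)}\,d\theta\,d\eta.$$

Indeed, integration in $\theta$ forces $X_n=0$, and then $Y_n=A_n$ is an integer.

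Substitute $\theta=p/n^{1/2}$ and $\eta=q/n^{3/2}$. It suffices to show that $\Phi_n$, as a function of $(p,q)$ extended by zero outside the rescaled square, converges in $L^1(\mathbb R^2)$ to $e^{-(\sigma^2p^2+\tau^2q^2)/2}$. The Fourier transforms then converge uniformly, which is the claim.

*Pointwise convergence.* For fixed $(p,q)$, Taylor's formula and (13) give

$$\Phi_n=\exp\Big(-\frac1{2n}\sum_j(p+qs_j)^2\Lambda''(2\zeta s_j)+O(n^{-1/2})\Big)\longrightarrow e^{-(\sigma^2p^2+\tau^2q^2)/2}.$$

The cross term vanishes because $\Lambda''$ is even.

*Domination.* If $\xi_j'$ is an independent copy of $\xi_j$, then
$$|\mathbf E_ne^{it\xi_j}|^2=\mathbf E_n\cos\big(t(\xi_j-\xi_j')\big)\le1-2\varepsilon^2(1-\cos t).$$
Take $t=\theta+ns_j\eta$ and multiply over $j$. By the symmetry of the $s_j$,

$$|\Phi_n(\theta,\eta)|\le e^{-\varepsilon^2n(1-d\cos\theta)},\qquad\text{where } d=\frac1n\sum_j\cos(ns_j\eta)=\frac{\sin(n\eta/2)}{n\sin(\eta/2)}.$$

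Let $n\ge2$. If $2\pi/n<|\eta|\le\pi$, then $|d|\le\pi/(n|\eta|)\le\frac12$. This region contributes $O(n^2e^{-\varepsilon^2n/2})$ to the $L^1$ norm.

If $|\eta|\le2\pi/n$, then $0\le d\le1$, and

$$3(1-d\cos\theta)\ \ge\ (1-\cos\theta)+(1-d)\ \ge\ \frac2{\pi^2}\Big(\theta^2+\frac{n^2-1}{12}\,\eta^2\Big).$$

The first inequality is affine in $d$ and holds at $d=0$ and $d=1$. The second uses $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$ and $\frac1n\sum_j(ns_j)^2=\frac{n^2-1}{12}$. So in this region $|\Phi_n|\le e^{-c(p^2+q^2)}$ for a constant $c>0$, and dominated convergence applies. ∎

### Summing over $n$

By (14) and (12), uniformly in $L$,

$$\Gamma^n\,\mathbf P(X_n=0,\ A_n=L+1-n)=e^{2\zeta-2\zeta(\mu n+L/n)+O(1/n)}\,\mathbf Q_n(X_n=0,\ A_n=L+1-n).$$

Put $\nu=\sqrt{L/\mu}$. By (10),
$$2\zeta(\mu n+L/n)=\alpha\sqrt L+2\zeta\mu\,(n-\nu)^2/n.$$
So (2) becomes

$$v_L=e^{\beta+2\zeta-\alpha\sqrt L}\;\nu^{-3/2}\cdot\frac1{\sqrt\nu}\sum_{n\ge1}T_{n,L},\tag{15}$$

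where

$$T_{n,L}=e^{-2\zeta\mu(n-\nu)^2/n+O(1/n)}\;\nu^2\,\mathbf Q_n(X_n=0,\ A_n=L+1-n).$$

If $n\notin[\nu/2,2\nu]$, then $(n-\nu)^2/n\ge(n+\nu)/8$. Bounding the probability by 1, these terms sum to $O(\nu^2e^{-\zeta\mu\nu/4})=o(1)$.

For $n\in[\nu/2,2\nu]$, write $n=\nu+y\sqrt\nu$, so that $y$ runs over a grid of mesh $1/\sqrt\nu$. Lemma 3 gives $T_{n,L}\le Ce^{-\zeta\mu y^2}$. As $L\to\infty$, uniformly for bounded $y$,
$$\frac{L+1-n-\mu n^2}{n^{3/2}}=-2\mu y+o(1).$$
Hence, by Lemma 3 and (12), again uniformly for bounded $y$,

$$T_{n,L}=\frac1{2\pi\sigma\tau}\,e^{-2\zeta\mu y^2-2\mu^2y^2/\tau^2}+o(1)=\frac1{2\pi\sigma\tau}\,e^{-\mu my^2/(2\tau^2)}+o(1).$$

By dominated convergence, and since $\sigma^2=m/\zeta$,

$$\frac1{\sqrt\nu}\sum_{n\ge1}T_{n,L}\longrightarrow\frac1{2\pi\sigma\tau}\int_{\mathbb R}e^{-\mu my^2/(2\tau^2)}\,dy=\frac1m\sqrt{\frac\zeta{2\pi\mu}}.$$

Insert this in (15). Since $\nu^{-3/2}=\mu^{3/4}L^{-3/4}$ and $\mu^{1/4}\sqrt\zeta=\frac12\sqrt\alpha$, we get

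$$v_L\sim\frac{e^{\beta+2\zeta}}{2m}\sqrt{\frac\alpha{2\pi}}\;L^{-3/4}e^{-\alpha\sqrt L}.$$

By (10), this is Proposition 1. The proof of the theorem is complete. ∎

## 5. Agreement with the constants of Legrand and Pétrélis

This section only translates notation.

The function $G'$ is odd and strictly increasing. It maps $(-\beta,\beta)$ onto $\mathbb R$ by (11), because the logarithmic singularities of $\Lambda$ leave $G$ bounded. Let $q\mapsto h_q$ be its inverse. In our notation, [LP] defines

$$\psi(q)=qh_q-G(h_q),\qquad \widetilde G(x)=x\log\Gamma-x\psi(x^{-2}),\qquad a_\beta=\operatorname*{arg\,max}_{x>0}\widetilde G(x),$$

$$\kappa(h)=\frac{e^{2h}-1}{e^{h+\beta/2}-1},\qquad \vartheta(h)=\det\Big(\int_0^1x^{i+j}\Lambda''\big(h(x-\tfrac12)\big)\,dx\Big)_{i,j\in\{0,1\}}.$$

Theorem 2.1 of [LP] states that $Z_L\sim K_\beta L^{-3/4}e^{\beta L+\widetilde G(a_\beta)\sqrt L}$. Here, with $q=a_\beta^{-2}$,

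$$K_\beta=\frac{2\sqrt{2\pi}\;\kappa(h_q/2)^2\,e^{\psi'(q)}}{2\pi\,\vartheta(h_q)^{1/2}\,R^2\,a_\beta^2\,|\widetilde G''(a_\beta)|^{1/2}},\qquad R=(1+e^{-\beta})e^\zeta-e^{\beta/2}(1-e^{-\beta}).$$

**The exponent.** We have $\psi'(q)=h_q$. So by (11), with $q=x^{-2}$,

$$\widetilde G'(x)=\log\Gamma+G(h_q)+qh_q=\Lambda(h_q/2)-\Lambda(\zeta).$$

This is strictly decreasing in $x$. It vanishes exactly when $h_q=2\zeta$, that is, when $q=\mu$. Using (12) for the value at the maximum, we get

$$a_\beta=\mu^{-1/2},\qquad \widetilde G(a_\beta)=-4\zeta\sqrt\mu=-\alpha,\qquad \widetilde G''(a_\beta)=-\frac{m\mu^{3/2}}{\tau^2}.$$

**The prefactor.** The Gram determinant $\vartheta$ is unchanged when the basis $(1,x)$ is replaced by $(1,x-\frac12)$. Thus $\vartheta(2\zeta)=\sigma^2\tau^2$, and

$$\vartheta(2\zeta)^{1/2}\,a_\beta^2\,|\widetilde G''(a_\beta)|^{1/2}=\frac m{\mu^{1/4}\sqrt\zeta}=\frac{2m}{\sqrt\alpha}.$$

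Finally, put $t=e^{-\beta/2}$ and $z=e^\zeta$. The definition of $\zeta$ says that $z^2+1=(t^{-1}+t^3)z$. Therefore

$$R\,(z-t)=(1+t^2)z^2-(t^{-1}+t^3)z+1-t^2=t^2(z^2-1).$$

Since $\kappa(\zeta)=t(z^2-1)/(z-t)$, this gives $\kappa(\zeta)^2/R^2=e^\beta$. Consequently, by (10),

$$K_\beta=\frac{2e^{\beta+2\zeta}}{\sqrt{2\pi}}\cdot\frac{\sqrt\alpha}{2m}=K.$$
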